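\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{A short proof of the classification of positive solutions to the
double-power stationary Schr\"odinger equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akahori, Ibrahim, Kikuchi, Shibata and Wei showed that, for $1<p<3$ and small
$\omega>0$, the equation $-\Delta u+\omega u=u^p+u^5$ in $\R^3$ has exactly two
positive solutions: the ground state, and a minimizer of the energy under mass and
virial constraints. We give a short proof by ordinary differential equations.
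Once a large solution is divided by the Aubin--Talenti function, Gronwall's
inequality controls it on the scale of concentration and on the scale of decay
simultaneously. This yields one comparison between the frequencies and the masses
of any two large solutions, from which both the count and the variational
characterization follow.
\end{abstract}

\section{Introduction}

This paper concerns the positive solutions in $H^1(\R^3)$ of
\begin{equation}\label{sp}
-\Delta u+\omega u=u^p+u^5\qquad\text{in }\R^3,
\end{equation}
where $\omega>0$ and $1<p<3$. They are the profiles of standing waves
$e^{i\omega t}u(x)$ of the Schr\"odinger equation with the same two powers.

Two variational problems produce such solutions. Writing $\|\cdot\|_q$ for the
norm of $L^q(\R^3)$, put
\begin{align*}
\mathcal E(u)&=\tfrac12\|\nabla u\|_2^2-\tfrac1{p+1}\|u\|_{p+1}^{p+1}-\tfrac16\|u\|_6^6,
\qquad \mathcal S_\omega(u)=\mathcal E(u)+\tfrac\omega2\|u\|_2^2,\\
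\mathcal K(u)&=\|\nabla u\|_2^2-\tfrac{3(p-1)}{2(p+1)}\|u\|_{p+1}^{p+1}-\|u\|_6^6 .
\end{align*}
A \emph{ground state} is a minimizer of $\mathcal S_\omega$ on the Nehari manifold
$\{u\neq0:\mathcal S_\omega'(u)u=0\}$. In the second problem the mass is prescribed.
Let $E_{\min}(m)$ and $E_{\min,-}(m)$ be the infima of $\mathcal E$ on
\begin{align*}
\mathcal P(m)&=\{u\in H^1(\R^3):\|u\|_2^2=m,\ \mathcal K(u)=0\},\\
\mathcal P_-(m)&=\Big\{u\in\mathcal P(m):
2\|\nabla u\|_2^2<\tfrac{9(p-1)^2}{4(p+1)}\|u\|_{p+1}^{p+1}+6\|u\|_6^6\Big\},
\end{align*}
respectively. The two sets coincide when $p\ge7/3$. The existence of the
minimizers is known.

\begin{theorem}\label{thm-ex}
Let $1<p<3$.
\begin{enumerate}
\item[\rm(i)] For every small $\omega>0$ there is a ground state $Q_\omega$ which is a
positive solution of \eqref{sp}.
\item[\rm(ii)] For every small $m>0$ the infimum of $\mathcal E$ on $\mathcal P_-(m)$ is
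attained by a positive solution $R_m$ of \eqref{sp}, with some frequency $\omega(m)>0$.
\end{enumerate}
\end{theorem}

For (i), see \cite[Theorem 1.1]{AIKN} or \cite[Theorem 1.2]{WW2}. Part (ii) is due to
Soave \cite[Theorem 1.1 and Proposition 1.5]{So} for $p\ge7/3$, and to Wei and Wu
\cite[Theorem 1.1]{WW1} for $p<7/3$.

Numerical computations of D\'avila, del Pino and Guerra \cite{DPG} suggested that
\eqref{sp} has two positive solutions for small $\omega$, and Wei and Wu \cite{WW2}
proved that it has at least two. Akahori, Ibrahim, Kikuchi, Shibata and Wei
\cite{AIKSW} then showed that $Q_\omega$ and $R_m$ are the only ones. The difficulty
lies in the large solutions: they concentrate like the Aubin--Talenti function,
which is not in $L^2(\R^3)$. In \cite{AIKSW} this is handled by a resolvent expansion
at the zero-energy resonance and by sharp asymptotics, separately for $p<2$, $p=2$
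and $p>2$.

More recently, Song and Zou \cite[Theorem 1.3]{SZ} extended the count to finite sums
of powers, uniformly in the exponents. They parametrize the whole solution set by
$u(0)$, classify the linearized operators along this curve, and derive
differentiable asymptotic expansions. Luo, Yang and Yang \cite{LYY} classified the
positive solutions of every prescribed mass by means of another global
parametrization. Both works reach much further than the present one, and neither is
used here. Our purpose is to prove the theorem of \cite{AIKSW} as simply as possible.

\section{Main results}

The following is \cite[Theorem 2.1]{AIKSW}.

\begin{theorem}\label{class}
Let $1<p<3$. There is $\omega_0>0$ such that, for $0<\omega<\omega_0$, equation
\eqref{sp} has exactly two positive solutions in $H^1(\R^3)$ up to translations.
One is the ground state $Q_\omega$. The other is, for some $m>0$,
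\begin{enumerate}
\item[\rm(i)] the minimizer $R_m$ for $E_{\min}(m)$, if $7/3\le p<3$;
\item[\rm(ii)] the minimizer $R_m$ for $E_{\min,-}(m)$, if $1<p<7/3$.\footnote{Part (ii)
is printed in \cite{AIKSW} with $E_{\min}(m)$, but the function named there is
defined as the minimizer for $E_{\min,-}(m)$.}
\end{enumerate}
\end{theorem}

By \cite{BK,GNN,BL}, a positive $H^1$ solution is smooth and, after a translation,
radial, with $u'(r)<0$ for $r>0$ and with $u,u'$ decaying exponentially. From now on
\emph{solution} means such a function, for any value of $\omega>0$. We call $M=u(0)$
its \emph{height} and $m=\|u\|_2^2$ its \emph{mass}. By uniqueness for the initial value
problem, $(\omega,M)$ determines $u$.

Theorem \ref{class} is deduced from one statement on bounded solutions and one on
large solutions.

\begin{theorem}\label{thm-small}
Let $M_0>0$. If $\omega$ is sufficiently small, \eqref{sp} has at most one solution
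of height $M\le M_0$.
\end{theorem}

\begin{theorem}\label{thm-large}
Let $u\ne\wt u$ be solutions with frequencies $\omega,\wt\omega$, heights $M,\wt M$ and
masses $m,\wt m$. If $\min\{M,\wt M\}$ is sufficiently large, then $m\neq\wt m$.
Moreover, uniformly as $\min\{M,\wt M\}\to\infty$,
\[
\frac{\log(\omega/\wt\omega)}{\log(m/\wt m)}\longrightarrow
\sigma:=\frac{\gamma}{1-\gamma},\qquad\text{where}\quad
\gamma:=\frac{2\min\{p-1,\,3-p\}}{5-p}\in\Big(0,\frac23\Big].
\]
\end{theorem}

Thus a large solution is determined by its frequency, and also by its mass, and
each of the two depends continuously on the other. To prove this we rescale the
frequency to $1$ and divide by the Aubin--Talenti function of the same height. The
quotient is uniformly Lipschitz, however strong the concentration, and it is also
Lipschitz in the logarithms of the parameters. Both bounds come from the same
Gronwall inequality. We need no spectral theory, no matched expansions and no
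continuation of branches.

\begin{remark}
Several ingredients are borrowed. The function $H$ in Lemma \ref{lem-apriori} and
the resulting pointwise bound go back to Atkinson and Peletier \cite{AP}; they are
combined with the Pohozaev identity for \eqref{sp} in \cite{WW1,AIKSW}. Inserting a
normalized difference of solutions in that identity is the scheme of
\cite{AIIKN,AIKSW}. The first equation in \eqref{limit} appears in \cite{AIKSW} for
$p<2$, where theorems of Toland and of Genoud are quoted for it. We use a Wronskian
with the derivative of the solution instead, a device in the tradition of Coffman
\cite{Co}. Apart from the standard facts recalled above, we quote only
Theorem \ref{thm-ex} and, for the bounded solutions, Theorem \ref{thm-ST}.
\end{remark}

Section \ref{sec-bdd} contains the a priori estimates and the proof of
Theorem \ref{thm-small}. Theorem \ref{thm-large} is proved in Sections \ref{sec-AT}
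and \ref{sec-rel}, and Theorem \ref{class} in Section \ref{sec-class}. The appendix,
which these proofs do not use, derives the non-degeneracy, the Morse indices and
the non-existence for large $\omega$.

\subsection{Notation}
The exponent $p\in(1,3)$ is fixed. Positive constants $c,C$, and those implicit in
$\lesssim$ and $\sim$, depend only on $p$. We put $t_+=\max\{t,0\}$,
\[
f(t)=t^p+t^5-\omega t,\qquad c_p=\frac{5-p}{2(p+1)}\in(0,1).
\]

\section{A priori estimates and proof of Theorem \ref{thm-small}}\label{sec-bdd}

\subsection{Relation between the height and the frequency}

\begin{lemma}\label{lem-apriori}
Let $u$ be a solution and $k=f(M)/M$.
\begin{enumerate}
\item[\rm(i)] $\omega\|u\|_2^2=c_p\|u\|_{p+1}^{p+1}$. Hence $\omega<c_pM^{p-1}$,
$k\ge M^4$ and $k\sim M^{p-1}+M^4$.
\item[\rm(ii)] For $0<\kappa\le k$, the function
$\phi_\kappa(r)=M^{-1}(1+\kappa r^2/3)^{1/2}u(r)$ is non-increasing, and
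$\phi_\kappa(r)\le Ce^{-c\sqrt\omega\,r}$.
\item[\rm(iii)] $M^{2(p-1)}\lesssim\omega\,(M^{p-1}+M^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $H=r^3u'^2+r^2uu'+\frac13r^3uf(u)$ vanishes at $0$ and at $\infty$.
From $u''+\frac2ru'+f(u)=0$ we get
\[
H'=\tfrac13r^3uu'\big(4\omega-(5-p)u^{p-1}\big).
\]
Integrating by parts in $\int_0^\infty H'\,dr=0$ gives the identity. The other
assertions follow from $u\le M$ and $c_p<1$.

(ii) Since $u$ decreases, $H'$ is first positive and then negative. So $H>0$ and
\[
\Big(\frac{-u'}{ru^3}\Big)'=\frac{3H}{r^4u^4}>0 .
\]
This says that $\psi=M^2u^{-2}$ is a convex function of $\tau=r^2$. As $\psi(0)=1$ and
$\psi_\tau(0)=k/3\ge\kappa/3$, we have
$\psi\le1+\tau\psi_\tau\le(3/\kappa+\tau)\psi_\tau$. Therefore
$\phi_\kappa^{-2}=\psi/(1+\kappa\tau/3)$ is non-decreasing.

Next, $\mu=u^{p-1}+u^4$ is decreasing, and $v=ru>0$ solves $v''+(\mu-\omega)v=0$.
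Sturm comparison with $\sin(\pi s/r)$ on $0<s<r$ gives $\mu(r)\le\omega+\pi^2/r^2$.
The energy $u'^2-\omega u^2+\frac2{p+1}u^{p+1}+\frac13u^6$ decreases to $0$, so
\[
\Big(\frac{u'}u\Big)^2\ge\omega-\frac{2\mu}{p+1}\ge\frac{p-1}{p+1}\,\omega-\frac{\pi^2}{r^2}.
\]
Hence $-(\log\phi_\kappa)'\ge|u'|/u-1/r\ge c\sqrt\omega$ for $r\ge C/\sqrt\omega$.
Together with $\phi_\kappa\le1$, this gives the exponential bound.

(iii) From $-(r^2u')'=r^2f(u)\le kMr^2$ we get $u\ge M(1-kr^2/6)$, and so
$\|u\|_{p+1}^{p+1}\gtrsim M^{p+1}k^{-3/2}$. Part (ii) with $\kappa=k$ gives
$\|u\|_2^2\lesssim M^2k^{-1}\omega^{-1/2}$. By (i), $M^{p-1}\lesssim(\omega k)^{1/2}$.
\end{proof}

\subsection{Conclusion}

We use the following case of a classical uniqueness theorem.

\begin{theorem}[Serrin and Tang \cite{ST}]\label{thm-ST}
Let $F\in C^1([0,\infty))$ and $F(0)=0$. Suppose that, for some $t_0>0$, we have
$F\le0$ on $(0,t_0]$, $F>0$ on $(t_0,\infty)$, and $tF'(t)/F(t)$ is non-increasing on
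$(t_0,\infty)$. Then $\Delta u+F(u)=0$ has at most one positive radial solution in
$\R^3$ that tends to zero at infinity.
\end{theorem}

The function $f$ violates the last hypothesis, but only at heights which the
bounded solutions do not reach.

\begin{proof}[Proof of Theorem \ref{thm-small}]
Let $t_0$ be the positive zero of $f$, and define $t_1>0$ by
$(5-p)^2t_1^4=(p-1)^2\omega$. If $M\le M_0$, Lemma \ref{lem-apriori} gives
$M^{p-1}\le C(1+M_0^{5-p})\,\omega$ and $f(M)>0$. Since $p-1<4$, it follows that
$t_0<M<t_1$ when $\omega$ is small. On $(t_0,t_1]$,
\[
t\Big(\frac{tf'}{f}\Big)'
=\frac{(5-p)^2t^{p+3}-\omega\big((p-1)^2t^{p-1}+16t^4\big)}{(f/t)^2}<0 .
\]
Let $F=f$ on $[0,t_1]$, and $F(t)=f(t_1)(t/t_1)^\nu$ for $t\ge t_1$, where
$\nu=t_1f'(t_1)/f(t_1)$. Theorem \ref{thm-ST} applies to $F$, and every solution of
height at most $M_0$ satisfies $\Delta u+F(u)=0$.
\end{proof}

\section{Division by the Aubin--Talenti function}\label{sec-AT}

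In this section and the next, all solutions have height $M\ge1$. Define $\e$, $b$
and $U$ by
\[
\e=\frac{\sqrt{3\omega}}{M^2},\qquad b=\frac{(\e M)^{p-1}}{\omega},\qquad
u(x)=\e M\,U(\sqrt\omega\,x).
\]
Then $-\Delta U+U=bU^p+3\e^2U^5$ and $U(0)=1/\e$. The definitions and
Lemma \ref{lem-apriori}(i) give
\begin{equation}\label{param}
\omega^{5-p}=\frac{(3\e^2)^{p-1}}{b^4},\qquad
m=\frac{\sqrt3\,\e}{\omega}\,\|U\|_2^2,\qquad
\|U\|_2^2=c_p\,b\,\|U\|_{p+1}^{p+1},
\end{equation}
and $\e^2\le3M^{p-5}$. Thus $(\e,b)$ determines $u$, we have $\e^2\le3$, and $\e\to0$
as $M\to\infty$.

The Aubin--Talenti function $W=(\e^2+r^2)^{-1/2}$ solves $-\Delta W=3\e^2W^5$. Put
\[
\phi=U/W,\qquad a=r^2W^2,\qquad B=bW^{p-1},\qquad G=3\e^2W^4 .
\]
Then $\phi(0)=1$ and
\begin{equation}\label{eq-phi}
D\phi=\phi-B\phi^p+G(\phi-\phi^5),\qquad
Dy:=\frac{(ay')'}{a}=y''+\Big(\frac2r-2rW^2\Big)y'.
\end{equation}
Lemma \ref{lem-apriori}(ii) with $\kappa=M^4$ reads
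\begin{equation}\label{decay}
\phi'\le0,\qquad 0<\phi\le\min\{1,Ce^{-cr}\}.
\end{equation}
The concentration causes no loss in what follows because, for every $\e$,
\[
a\text{ increases from }0\text{ to }1,\qquad \int_0^\infty rG\,dr=\frac32 .
\]

\begin{lemma}\label{lem-gr}
Let $y\in C^2([0,\infty))$ satisfy $y(0)=0$ and $|Dy|\le h|y|+g$, where $h,g\ge0$ are
continuous. Then
\[
|y'(r)|\le\exp\Big(\int_0^rsh(s)\,ds\Big)\int_0^rg(s)\,ds .
\]
\end{lemma}

\begin{proof}
Since $a(0)=0$ and $a$ increases, $|y'(r)|\le\int_0^r|Dy|\,ds$. With
$Y(r)=\max_{[0,r]}|y'|$ we have $|y(s)|\le sY(s)$, so
$Y(r)\le\int_0^rg\,ds+\int_0^rshY\,ds$. Now apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem-phi}
We have
\[
|\phi'(r)|\lesssim\int_0^r(1+B)\,ds\lesssim1+r,\qquad \phi(r)^2\ge1-Cr,\qquad b\lesssim1 .
\]
If $p\ge2$, then $b\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
As $0\le\phi-\phi^5\le4(1-\phi)$, Lemma \ref{lem-gr} with $y=1-\phi$ and $h=4G$ gives
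$|\phi'(r)|\le e^6\int_0^r(\phi+B\phi^p)\,ds$. This proves the first inequality.
Multiplying by $\phi(r)$ and using the monotonicity of $\phi$, we get
\begin{equation}\label{lip}
\phi|\phi'|\le e^6\int_0^\infty(\phi^2+B\phi^{p+1})\,ds .
\end{equation}
The right-hand side is bounded. Indeed, $a\ge1/2$ on $[\e,\infty)$, so the last identity
in \eqref{param} and \eqref{decay} give
\[
\int_\e^\infty B\phi^{p+1}\,ds\le2\int_0^\infty aB\phi^{p+1}\,ds
=\frac2{c_p}\int_0^\infty a\phi^2\,ds\lesssim1,
\]
while $\int_0^\e B\,ds\le b\e^{2-p}=\sqrt3M^{p-3}\omega^{-1/2}\lesssim1$ by
Lemma \ref{lem-apriori}(iii). Hence $\phi^2\ge1-Cr$, and there is $r_0=r_0(p)\in(0,1]$
such that
\begin{equation}\label{half}
\phi\ge1/2\quad\text{on }[0,r_0].
\end{equation}
The bound for the integral in \eqref{lip} now yields
$b\int_0^{r_0}W^{p-1}ds=\int_0^{r_0}B\,ds\lesssim1$. Since $B$ decreases,
$\int_0^rB\,ds\lesssim1+r$. Finally, $\int_0^{r_0}W^{p-1}ds\gtrsim1$, and for $p\ge2$ this
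integral tends to infinity as $\e\to0$. This gives the assertions on $b$.
\end{proof}

\section{Relation between the frequency and the mass}\label{sec-rel}

Let $u\ne\wt u$ be two solutions, and mark with a tilde the objects attached to
$\wt u$. Put
\[
\ell=\log(\e/\wt\e),\qquad \delta=|\ell|+|\log(b/\wt b)|>0,\qquad
z=\frac{\phi-\wt\phi}{\delta}.
\]
We do not assume that $\delta$ is small. Limits and the symbol $o(\cdot)$ refer to an
arbitrary sequence of such pairs with $\min\{M,\wt M\}\to\infty$, whose index we omit.

\subsection{The difference of two quotients}

Subtracting the two equations \eqref{eq-phi}, we find
\begin{equation}\label{eq-z}
Dz=Az+g,\qquad z(0)=0,
\end{equation}
where
\begin{align*}
A&=1-BP_p+G(1-P_5),\qquad
P_j=j\int_0^1\big(t\phi+(1-t)\wt\phi\big)^{j-1}dt\in[0,j],\\
\delta g&=2r(W^2-\wt W^2)\wt\phi'+(\wt B-B)\wt\phi^p+(G-\wt G)(\wt\phi-\wt\phi^5).
\end{align*}
We have $|x-y|\le\max\{x,y\}|\log(x/y)|$ for $x,y>0$, and also
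$|\e\partial_\e\log W|\le1$ and $|\e\partial_\e\log G|\le2$. Therefore
\begin{equation}\label{coef}
\begin{gathered}
|B-\wt B|\le2\delta(B+\wt B),\qquad |G-\wt G|\le2\delta(G+\wt G),\\
|W^2-\wt W^2|\le2\delta(\e^2+\wt\e^{\,2})r^{-4},\qquad
\int_0^\infty2r|W^2-\wt W^2|\,dr=2|\ell| ,
\end{gathered}
\end{equation}
the last formula by direct integration. Let $\Theta(r)=\int_0^r(1+B+\wt B)\,ds$, so that
$\Theta(r)\lesssim1+r$.

\begin{lemma}\label{lem-z}
We have $|z'(r)|\lesssim e^{Cr^2}\Theta(r)$ and $|z(r)|\lesssim1$ for all $r\ge0$.
\end{lemma}

\begin{proof}
For $s\le r$, Lemma \ref{lem-phi} gives $|\wt\phi'(s)|\lesssim\Theta(r)$, and hence
$0\le(\wt\phi-\wt\phi^5)(s)\lesssim s\,\Theta(r)$. By \eqref{coef} and
$\int_0^\infty s(G+\wt G)\,ds=3$, we obtain $\int_0^r|g|\,ds\lesssim\Theta(r)$. Moreover,
$|A|\le1+pB+4G$, so $\int_0^rs|A|\,ds\lesssim1+r^2$. Lemma \ref{lem-gr} gives the first bound.

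Since $B,\wt B\lesssim r^{1-p}$ and $G,\wt G\lesssim r^{-4}$, there is $r_1=r_1(p)$ such that
$A\ge1/2$ and, by \eqref{coef}, $|g|\lesssim1$ on $[r_1,\infty)$. As $z$ vanishes at
infinity, $|z|$ attains its maximum. If it does so in $[0,r_1]$, the first bound
suffices. Otherwise $z'=0$ and $zz''\le0$ at the maximum point, and \eqref{eq-z} gives
$|z|\le2|g|\lesssim1$ there.
\end{proof}

\begin{lemma}\label{lem-zero}
$z\to0$ locally uniformly on $[0,\infty)$.
\end{lemma}

\begin{proof}
It suffices to find a subsequence with this property. Exchanging the two solutions
if necessary, assume $b\le\wt b$. Then $0\le(\wt b-b)/\delta\le\wt b$. By
Lemmas \ref{lem-phi} and \ref{lem-z} and the Arzel\`a--Ascoli theorem, along a subsequence
\[
b\to b_0\ge0,\qquad(\wt b-b)/\delta\to\beta\ge0,\qquad(\phi,\wt\phi,z)\to(V,\wt V,\zeta),
\]
the functions converging locally uniformly on $[0,\infty)$. Let $P$ be the limit of
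$P_p$. On compact subsets of $(0,\infty)$ we have $2/r-2rW^2\to0$, $G\to0$,
$B\to b_0r^{1-p}$ and, by \eqref{coef}, $g\to\beta r^{1-p}\wt V^p$. Thus $\phi$ and $z$
converge in $C^2_{\rm loc}(0,\infty)$, and
\begin{equation}\label{limit}
V''=V-b_0r^{1-p}V^p,\qquad
\zeta''=\zeta-b_0r^{1-p}P\zeta+\beta r^{1-p}\wt V^p .
\end{equation}
Here $V(0)=\wt V(0)=1$, $V'\le0$, $V(\infty)=0$, $\zeta(0)=0$, and $\zeta$ is bounded.

If $p\ge2$, then $b_0=\beta=0$ by Lemma \ref{lem-phi}. So $\zeta$ is a bounded multiple of
$\sinh r$, that is, $\zeta=0$.

Let $p<2$. Then $\Theta(r)\lesssim r+r^{2-p}$, so $V'$ and $\zeta'$ are $O(r^{2-p})$ as
$r\to0$. In particular $b_0>0$, for otherwise $V=\cosh r$. If $\beta=0$, then $\zeta$ has
zero Cauchy data and solves a homogeneous linear equation whose coefficient is
integrable near $0$, so $\zeta=0$.

It remains to exclude $\beta>0$. In that case $\zeta''>0$ near $0$, so $\zeta>0$ on a
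maximal interval $(0,\rho)$, where $0<\rho\le\infty$. On this interval $\wt V\le V$, and
hence $P\le pV^{p-1}$. The Wronskian $J=V''\zeta-V'\zeta'$ is $O(r^{4-2p})$ as $r\to0$,
and \eqref{limit} gives
\[
J'=(p-1)b_0r^{-p}V^p\zeta+|V'|\,r^{1-p}\big\{b_0(pV^{p-1}-P)\zeta+\beta\wt V^p\big\}.
\]
This is non-negative on $(0,\rho)$ and positive near $0$, so $\lim_{r\to\rho}J(r)>0$.
But if $\rho<\infty$, then $J(\rho)=|V'(\rho)|\zeta'(\rho)\le0$. If $\rho=\infty$, then
$J(r)\to0$, because by \eqref{limit} $V''$ and $V'$ tend to zero while $\zeta''$ and $\zeta'$
remain bounded. In both cases we have a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-large}}

By Lemma \ref{lem-zero}, the norms of $U=W\phi$ vary, to leading order, only through
the explicit factor $W$.

\begin{lemma}\label{lem-norm}
For $q\in\{2,p+1\}$,
\[
\log\big(\|U\|_q^q/\|\wt U\|_q^q\big)=-(q-3)_+\,\ell+o(\delta).
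\]
\end{lemma}

\begin{proof}
Put $I(\eta,y)=\int_0^\infty r^2(\eta^2+r^2)^{-q/2}y^q\,dr$, so that
$\|U\|_q^q=4\pi I(\e,\phi)$. By \eqref{decay} and Lemmas \ref{lem-z} and \ref{lem-zero},
\[
|\phi^q-\wt\phi^q|\lesssim\delta|z|e^{-cr}\le o(\delta)\,e^{-cr/2}\quad\text{uniformly in }r .
\]
Let $N=\int_0^{r_0}r^2W^q\,dr\gtrsim1$. Then $|I(\e,\phi)-I(\e,\wt\phi)|\le o(\delta)(N+1)$,
and both integrals are at least $2^{-q}N$ by \eqref{half}. Hence
$\log I(\e,\phi)-\log I(\e,\wt\phi)=o(\delta)$.

Next, the mean value theorem in $\log\eta$ and the substitution $r=\eta t$ give
\[
\log\frac{I(\e,\wt\phi)}{I(\wt\e,\wt\phi)}
=-\ell\;\frac{q\int_0^\infty t^2(1+t^2)^{-q/2-1}\,\wt\phi(\eta t)^q\,dt}
{\int_0^\infty t^2(1+t^2)^{-q/2}\,\wt\phi(\eta t)^q\,dt}
\]
for some $\eta$ between $\e$ and $\wt\e$. Since $\eta\to0$, Lemma \ref{lem-phi} shows that
$\wt\phi(\eta t)\to1$ for each $t$; also $\wt\phi\le1$. If $q\le3$, the numerator is bounded
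and the denominator tends to infinity, so the fraction tends to $0$. If $q>3$, it
tends to $q-3$, by dominated convergence and the identity
\[
\big(t^3(1+t^2)^{-q/2}\big)'=q\,t^2(1+t^2)^{-q/2-1}-(q-3)\,t^2(1+t^2)^{-q/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
Lemma \ref{lem-norm} and the last identity in \eqref{param} give
\[
\log(b/\wt b)=(p-2)_+\,\ell+o(\delta).
\]
Thus $\delta\le2|\ell|+o(\delta)$, and eventually $0<\delta\le3|\ell|$. Since
$2(p-1)-4(p-2)_+=(5-p)\gamma$, the first two identities in \eqref{param} yield
\begin{equation}\label{final}
\log(\omega/\wt\omega)=(\gamma+o(1))\,\ell,\qquad
\log(m/\wt m)=(1-\gamma+o(1))\,\ell .
\end{equation}
The sequence of pairs was arbitrary, so the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{class}}\label{sec-class}

\textbf{(Step 1). There are at most two solutions.}
By Theorem \ref{thm-large}, fix $M_0\ge1$ such that any two distinct solutions of
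height greater than $M_0$ satisfy $m\ne\wt m$ and
\begin{equation}\label{bilip}
\frac\sigma2\le\frac{\log(\omega/\wt\omega)}{\log(m/\wt m)}\le2\sigma .
\end{equation}
In particular, their frequencies differ. Together with Theorem \ref{thm-small}, this
shows that \eqref{sp} has at most two solutions for small $\omega$.

\medskip\noindent
\textbf{(Step 2). Every small $\omega$ is the frequency of some $R_m$.}
We first claim that, for small $m$,
\begin{equation}\label{grad}
\|\nabla R_m\|_2\gtrsim1 .
\end{equation}
Put $X=\|\nabla R_m\|_2^2$, $Y=\|R_m\|_6^6$ and $s=\frac32(p-1)$. Sobolev's inequality gives
$Y\lesssim X^3$, and $R_m\in\mathcal P_-(m)$ gives
\[
X-Y=\tfrac s{p+1}\|R_m\|_{p+1}^{p+1},\qquad 2X<s(X-Y)+6Y .
\]
If $p<7/3$, then $s<2$ and $(2-s)X<6Y\lesssim X^3$. If $p\ge7/3$ and $X\le1$, the
Gagliardo--Nirenberg inequality gives $X-Y\le Cm^{(5-p)/4}X^{s/2}\le X/2$ for small $m$,
so again $X\lesssim X^3$. This proves \eqref{grad}.

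The height $M$ of $R_m$ satisfies $X\le(M^{p-1}+M^4)\,m$, so it tends to infinity as
$m\to0$. Choose $m_1$ such that it exceeds $M_0$ for $0<m\le m_1$. Applied to $R_m$ and
$R_{\wt m}$, \eqref{bilip} shows that $\omega(m)$ is continuous and strictly increasing on
$(0,m_1]$, and that $\omega(m)\to0$ as $m\to0$. Hence each $\omega\le\omega(m_1)$ equals
$\omega(m)$ for exactly one $m\le m_1$.

\medskip\noindent
\textbf{(Step 3). The ground state is a different solution.}
Fix $0\ne\chi\in C_c^\infty(\R^3)$ and put
$\chi_\omega=\omega^{1/(p-1)}\chi(\sqrt\omega\,\cdot)$. The ray through $\chi_\omega$ meets
the Nehari manifold. Discarding the term $-\frac16\|t\chi_\omega\|_6^6$ and rescaling, we get
\[
\frac{p-1}{2(p+1)}\|\nabla Q_\omega\|_2^2\le\mathcal S_\omega(Q_\omega)
\le\sup_{t>0}\mathcal S_\omega(t\chi_\omega)\lesssim\omega^{\frac{5-p}{2(p-1)}},
\]
where the first inequality uses $\mathcal S_\omega'(Q_\omega)Q_\omega=0$. By \eqref{grad},
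$Q_\omega$ is not a translate of the solution $R_m$ of Step 2 when $\omega$ is small. By
Step 1 there is no third solution. \qed

\appendix
\section{Non-degeneracy, Morse index and non-existence}

The other qualitative results of \cite{AIKSW} also follow quickly. The index $2$ was
obtained there for $p>7/3$, and in \cite{SZ} for all $1<p<3$. Steps 1 and 3 below
are a short form of the argument in \cite[Section 10]{AIKSW}, and Step 2 ends with a
standard count of sign changes.

\begin{proposition}
Let $1<p<3$. For small $\omega$, $Q_\omega$ has Morse index $1$. For small $m$, $R_m$ is
non-degenerate in $H^1_{\rm rad}(\R^3)$ and has Morse index $2$. For large $\omega$,
\eqref{sp} has no solution.
\end{proposition}

\begin{proof}
At a solution $u$, let $L=\mathcal S_\omega''(u)=-\Delta-f'(u)$. Then
\begin{equation}\label{Lu}
Lu=-(p-1)u^p-4u^5,\qquad L(ru')=2f(u).
\end{equation}

\textbf{(Step 1).} We have $\langle Lu,u\rangle<0$, and $Q_\omega$ minimizes
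$\mathcal S_\omega$ on a hypersurface, so its index is $1$. Now let $u=R_m$ and
$w=\frac32u+ru'$. Then $w\perp u$ in $L^2$, and $u\in\mathcal P_-(m)$ says that
$\langle Lw,w\rangle=\mathcal K'(u)w<0$. Near $u$, the set $\mathcal P_-(m)$ is therefore a
manifold of codimension two, on which the critical point $u$ minimizes
$\mathcal S_\omega$. So the index is at most $2$.

\textbf{(Step 2).} Suppose that $L\xi=0$ with $0\ne\xi\in H^1_{\rm rad}$. Then $\xi$ decays
exponentially. The radial kernel is one-dimensional, so by Step 1 the function $\xi$ has
at most three nodal domains. Let $\wt u=R_{\wt m}$ with $\wt m\to m$. For small $m$,
\eqref{final} and $\delta\le3|\ell|$ give $\delta=O(|\wt\omega-\omega|)$. Since
$u(r)=M(1+M^4r^2/3)^{-1/2}\phi(\sqrt\omega\,r)$, Lemma \ref{lem-z} gives
$\|\wt u-u\|_\infty=O(|\wt\omega-\omega|)$. Hence
\[
L(\wt u-u)=-(\wt\omega-\omega)u+o(|\wt\omega-\omega|)\quad\text{in }L^\infty .
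\]
Testing with $\xi$ gives $\xi\perp u$, and then $\xi\perp u^p,u^5$ by \eqref{Lu}. But $\xi$
changes sign at most twice and $u$ is strictly decreasing. By Descartes' rule of
signs, some linear combination of $u,u^p,u^5$ has the same sign as $\xi$ everywhere,
a contradiction.

\textbf{(Step 3).} The implicit function theorem now gives a $C^1$ curve of solutions
$\omega\mapsto u_\omega\in H^2_{\rm rad}$ through $u$, whose derivative satisfies
$L\dot u=-u$. By \eqref{bilip}, $\langle L\dot u,\dot u\rangle=-\frac12\,dm/d\omega<0$, while
$\langle L\dot u,w\rangle=0$. Thus $L$ is negative definite on the plane spanned by
$\dot u$ and $w$, and the index is $2$.

\textbf{(Step 4).} Consider any solution. If $M\le1$, then $\omega<1$ by
Lemma \ref{lem-apriori}(i). If $M\ge1$, then \eqref{half}, \eqref{param}, \eqref{decay} and
$W^2\le(\e r)^{-1}$ give
\[
1\lesssim\|U\|_2^2\lesssim b\int_0^\infty W^{p-1}e^{-cr}\,dr\lesssim b\,\e^{-(p-1)/2},
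\]
because $p<3$. By the first identity in \eqref{param}, $\omega\lesssim1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIIKN} T. Akahori, S. Ibrahim, N. Ikoma, H. Kikuchi and H. Nawa,
Uniqueness and nondegeneracy of ground states to nonlinear scalar field equations
involving the Sobolev critical exponent in their nonlinearities for high frequencies,
\emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No.~120.

\bibitem{AIKN} T. Akahori, S. Ibrahim, H. Kikuchi and H. Nawa,
Non-existence of ground states and gap of variational values for 3D Sobolev critical
nonlinear scalar field equations, \emph{J. Differential Equations} 334 (2022), 25--86.

\bibitem{AIKSW} T. Akahori, S. Ibrahim, H. Kikuchi, M. Shibata and J. Wei,
Classification and qualitative properties of positive solutions to double-power
nonlinear stationary Schr\"odinger equations, arXiv:2510.12484.

\bibitem{AP} F. V. Atkinson and L. A. Peletier,
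Emden--Fowler equations involving critical exponents,
\emph{Nonlinear Anal.} 10 (1986), 755--776.

\bibitem{BL} H. Berestycki and P.-L. Lions,
Nonlinear scalar field equations I, \emph{Arch. Rational Mech. Anal.} 82 (1983), 313--345.

\bibitem{BK} H. Brezis and T. Kato,
Remarks on the Schr\"odinger operator with singular complex potentials,
\emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{Co} C. V. Coffman,
Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational
characterization of other solutions, \emph{Arch. Rational Mech. Anal.} 46 (1972), 81--95.

\bibitem{DPG} J. D\'avila, M. del Pino and I. Guerra,
Non-uniqueness of positive ground states of non-linear Schr\"odinger equations,
\emph{Proc. London Math. Soc.} 106 (2013), 318--344.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg,
Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$,
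\emph{Adv. Math. Suppl. Stud.} 7A (1981), 369--402.

\bibitem{LYY} X. Luo, T. Yang and X. Yang,
Classification of positive normalized solutions for the focusing double-power
Schr\"odinger equation, arXiv:2612.43104.

\bibitem{ST} J. Serrin and M. Tang,
Uniqueness of ground states for quasilinear elliptic equations,
\emph{Indiana Univ. Math. J.} 49 (2000), 897--923.

\bibitem{So} N. Soave,
Normalized ground states for the NLS equation with combined nonlinearities:
the Sobolev critical case, \emph{J. Funct. Anal.} 279 (2020), 108610.

\bibitem{SZ} L. Song and W. Zou,
On the number of positive radial solutions to nonlinear Schr\"odinger equations
in $\R^3$, arXiv:2612.48725.

\bibitem{WW1} J. Wei and Y. Wu,
Normalized solutions for Schr\"odinger equations with critical Sobolev exponent and
mixed nonlinearities, \emph{J. Funct. Anal.} 283 (2022), 109574.

\bibitem{WW2} J. Wei and Y. Wu,
On some nonlinear Schr\"odinger equations in $\R^N$,
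\emph{Proc. Roy. Soc. Edinburgh Sect. A} 153 (2023), 1503--1528.

\end{thebibliography}
\end{document}
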